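\documentclass[envcountsect,envcountsame,runningheads,a4paper]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{stmaryrd}
\usepackage{proof}
\usepackage{hyperref}

\newcommand{\HL}{\mathrm{HL}}
\newcommand{\NLIN}{\mathrm{NLIN}}
\newcommand{\ALIN}{\mathrm{ALIN}_2}
\newcommand{\NTIME}{\mathrm{NTIME}}
\newcommand{\Lan}{\mathcal{L}}
\newcommand{\Rul}{\mathcal{R}}
\newcommand{\hd}{{\circledcirc}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\lb}[1]{\mathsf{#1}}
\newcommand{\rw}{\rightsquigarrow}
\newcommand{\glue}{\parallel}

\begin{document}
\title{Hypergraph Lambek Grammars Capture Nondeterministic Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Hypergraph Lambek Grammars and Linear Time}
\institute{}
\maketitle

\begin{abstract}
Grammars based on the hypergraph Lambek calculus ($\HL$) are known to generate finite intersections of isolated-node bounded hyperedge replacement languages, and a variant of them is equivalent to double pushout grammars with derivations of linear length. In this paper, we identify the languages of $\HL$-grammars with a complexity class. Disregarding edgeless graphs, a language is generated by an $\HL$-grammar if and only if it is isolated-node bounded and is recognized in linear time by a nondeterministic random access machine. Moreover, product-free types of order two already give this power, while those of order one do not. In the string case $\HL$-grammars generate all of $\NTIME(n\log n)$ but not all of NP. We also give exact descriptions for grammars that assign one type to each symbol and for grammars with additive conjunction and disjunction.
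\end{abstract}

\section{Introduction}
The Lambek calculus \cite{Lambek} gives a logical way of describing languages: a grammar assigns types to symbols, and a string is accepted if the corresponding sequent is derivable. Pentus \cite{Pentus} proved that such grammars generate exactly the context-free languages without the empty word. Safiullin \cite{Safiullin} showed that one type per symbol is enough.

Pshenitsyn \cite{HLC} extended the calculus and its grammars to hypergraphs. His main result on their power says that hypergraph Lambek grammars generate all finite intersections of isolated-node bounded hyperedge replacement languages \cite[Section 8.5]{HLC}. He asked for a description of the class of generated languages, for $\HL$ itself, for its product-free fragment $\HL(\div)$ and for its multiplicative-additive extension HMALC.

Later work compared these grammars with graph rewriting. In \cite{DPO} Pshenitsyn simulated double pushout grammars whose derivations have linear length. In \cite{Expressive} he proved that the two formalisms are equivalent for a variant of $\HL$ in which external and attachment nodes may repeat; he points out that repetitions are needed for that proof. A closely related formalism is that of grammars over first-order multiplicative linear logic. Their languages are closed under intersection and include an NP-complete one \cite{FirstOrder}, and recently Moot \cite{Moot} showed that they include the Turing machine class $\NTIME(n)$.

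Our goal is to answer all three parts of the question for the calculus as defined in \cite{HLC}. We show that both $\HL$ and $\HL(\div)$ capture $\NLIN$, nondeterministic linear time on random access machines, and we find the least order of types for which this holds (Theorem \ref{th_main}, Proposition \ref{prop_order}). The class $\NLIN$ was studied by Grandjean and Olive \cite{Grandjean94,GO}; on strings it is, with our measure of input size, strictly larger than $\NTIME(n)$.\footnote{In \cite{Moot} the name NLIN is used for the smaller class $\NTIME(n)$.} Then we determine exactly when Safiullin's theorem extends to graphs (Theorem \ref{th_rigid}). Finally, we show that HMALC captures an alternating version of $\NLIN$ (Theorem \ref{th_malc}).

\section{Preliminaries: hypergraph Lambek calculus}
\subsection{Hypergraphs}
We use the definitions of \cite{HLC}. Each label $a$ has an arity $type(a)\in\mathbb{N}$. A \emph{hypergraph}, or just a \emph{graph}, is a tuple $G=\langle V_G,E_G,att,lab,ext\rangle$ with finite sets of nodes and edges. An edge $e$ has a label $lab(e)$ and a string $att(e)$ of $type(lab(e))$ distinct attachment nodes; $ext$ is a string of distinct external nodes. We put $type(G)=|ext|$ and $int(G)=|V_G|-type(G)$, and we call $G$ \emph{closed} if $type(G)=0$. Isomorphic graphs are identified.

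The empty graph is denoted by $\varnothing$. The \emph{handle} $\hd(a)$ consists of one $a$-labeled edge $e$ and its attachment nodes, with $ext=att(e)$. We use the following operations.
\begin{itemize}
\item $G[e:=a]$ is $G$ with the edge $e$ relabeled by $a$.
\item $G[H/e]$ is obtained by removing $e$, adding a disjoint copy of $H$ and fusing $ext_H$ with $att(e)$ node by node. Note that $int(G[H/e])=int(G)+int(H)$.
\item If $type(K)=type(L)$, then $K\glue L$ is the \emph{closed} graph obtained from the disjoint union of $K$ and $L$ by fusing $ext_K$ with $ext_L$.
\item If $\beta$ is a finite multiset of labels of arity 0, then $G+\beta$ is $G$ with one new edge for each element of $\beta$.
\end{itemize}

A \emph{language} is a set of graphs over a finite alphabet $\Sigma$, all of the same type $t$. Like the empty word in the string case, \emph{edgeless graphs are excluded from all languages}. A language is \emph{isolated-node bounded (IB)} if its members $H$ have $O(|E_H|)$ isolated nodes; equivalently, $|V_H|=O(|E_H|)$.

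\subsection{Types, rules and grammars}
There are infinitely many primitive types of each arity. If $M$ is a graph labeled by types, then $\times(M)$ is a type of arity $type(M)$. Let $N$ be a type and let $D$ be a graph with $type(D)=type(N)$ in which one edge $d_0$ is labeled by the special symbol $\$$ and the other edges by types. Then $\div(N/D)$ is a type of arity $|att(d_0)|$. A \emph{sequent} is an expression $H\to A$ where $H$ is labeled by types and $type(H)=type(A)$.

The axioms of $\HL$ are $\hd(p)\to p$ for primitive $p$. In the rules below $E_D=\{d_0,\dots,d_k\}$ and $E_M=\{m_1,\dots,m_l\}$. The edge $e\in E_H$ is labeled by $N$ in $(\div\to)$ and by $\times(M)$ in $(\times\to)$.
$$
\infer[(\div\to)]{H[D/e][d_0:=\div(N/D)][H_1/d_1,\dots,H_k/d_k]\to A}{H\to A & H_1\to lab(d_1) &\dots & H_k\to lab(d_k)}
$$
$$
\infer[(\to\div)]{F\to \div(N/D)}{D[F/d_0]\to N}
\qquad\qquad
\infer[(\times\to)]{H\to A}{H[M/e]\to A}
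$$
$$
\infer[(\to\times)]{M[H_1/m_1,\dots,H_l/m_l]\to\times(M)}{H_1\to lab(m_1) & \dots & H_l\to lab(m_l)}
$$

\begin{definition}
A \emph{hypergraph Lambek grammar (HLG)} is a triple $\langle\Sigma,S,\triangleright\rangle$ where $S$ is a type and $\triangleright$ is a finite arity-preserving relation between symbols of $\Sigma$ and types. It generates $H$ if one can relabel each edge $e$ by a type $f(e)$ with $lab(e)\triangleright f(e)$ so that the resulting sequent $f(H)\to S$ is derivable.
\end{definition}

\begin{definition}
A type is \emph{product-free} if it does not contain $\times$. A primitive type has \emph{order} 0. The order of $\div(N/D)$ is the least positive integer that is at least the order of $N$ and is greater than the orders of $lab(d_1),\dots,lab(d_k)$. A grammar is product-free (of order at most $k$) if all its types, including $S$, are such.
\end{definition}

\subsection{Sizes, counters and models}\label{sec_sizes}
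The \emph{size} $\|T\|$ of a type is the number of occurrences of primitive types and connectives in $T$ plus the total number of nodes of the graphs occurring in $T$. The size of $H\to A$ is $int(H)+\sum_{e\in E_H}\|lab(e)\|+\|A\|$. In each rule the sizes of the premises sum to less than the size of the conclusion. Hence the number of sequents in a derivation does not exceed the size of the derived sequent.

The following counter is analogous to those of \cite[Section 6.3]{HLC}, but it counts nodes. Put $\nu(p)=0$ for primitive $p$, and
\begin{align*}
\nu(\times(M))&=int(M)+\textstyle\sum_{i=1}^l\nu(lab(m_i)),\\
\nu(\div(N/D))&=\nu(N)-int(D)-\textstyle\sum_{i=1}^k\nu(lab(d_i)).
\end{align*}
\begin{lemma}\label{lem_counter}
If $\HL\vdash H\to A$, then $int(H)+\sum_{e\in E_H}\nu(lab(e))=\nu(A)$. In particular, each language generated by an HLG is IB.
\end{lemma}
\begin{proof}
The equality holds for axioms. Since $int$ is additive under replacement, the equality for the conclusion of a rule is the sum of the equalities for its premises. A grammar has finitely many types, so $int(H)=O(|E_H|)$ on its language.
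\qed
\end{proof}

A \emph{language model} assigns to each primitive type $p$ a set $\sem{p}$ of graphs of type $type(p)$. It is extended as follows:
\begin{itemize}
\item $\sem{\times(M)}$ consists of all graphs $M[G_1/m_1,\dots,G_l/m_l]$ with $G_i\in\sem{lab(m_i)}$;
\item $\sem{\div(N/D)}$ consists of all $G$ such that $D[G/d_0,G_1/d_1,\dots,G_k/d_k]\in\sem{N}$ whenever $G_i\in\sem{lab(d_i)}$ for $i=1,\dots,k$.
\end{itemize}
\begin{lemma}[soundness, {\cite[Section 10]{HLC}}]\label{lem_sound}
Let $H\to A$ be derivable. If each edge $e$ of $H$ is replaced by a graph from $\sem{lab(e)}$, then the result belongs to $\sem{A}$.
\end{lemma}

\section{Preliminaries: random access machines}
A \emph{machine} is a finite program with numbered lines. It uses finitely many variables $x,y,z,\dots$ and arrays $A,\dots$ of natural numbers, initially zero. The \emph{basic} instructions are
\begin{gather*}
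x:=0,\quad x:=y,\quad x:=y+1,\quad x:=A[y],\quad A[x]:=y,\\
\mathtt{guess}\ x,\quad \mathtt{if}\ x=y\ \mathtt{goto}\ j,\quad \mathtt{accept},\quad \mathtt{reject},
\end{gather*}
where $\mathtt{guess}\ x$ assigns an arbitrary number to $x$. A machine may also use addition, truncated subtraction and the test $x\le y$. The \emph{cost} of a finite run is the maximum of its length and of the numbers occurring in it.

A \emph{code} of a graph $H$ is obtained by numbering its nodes by $1,\dots,|V_H|$ and listing $|V_H|$, $|E_H|$, $ext_H$, and then the label and the attachment nodes of each edge. It is given to a machine in a read-only array, one number per cell.

\begin{definition}
A language $\Lan$ belongs to $\NLIN$ if there is a machine that has no accepting runs on codes of graphs outside $\Lan$ and has an accepting run of cost $O(|V_H|+|E_H|)$ on each code of each $H\in\Lan$.
\end{definition}
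With a clock and a check on the numbers, one can impose the same bound on all runs. Thus this is the usual class of graph problems solvable in nondeterministic linear time, cf.\ \cite{GO}.

We need two programming lemmas. The first one is a simple instance of the robustness of linear time studied in \cite{Grandjean94}; its proof is given in Appendix \ref{app_basic}.
\begin{lemma}\label{lem_basic}
Every program can be simulated, instruction by instruction after a preprocessing, by a program without addition, subtraction and $\le$. The simulation may reject, but it never executes an instruction incorrectly. Each run of cost $m$ has a simulation of cost $O(m)$.
\end{lemma}

\begin{lemma}\label{lem_partition}
A machine can maintain a partition of a growing set under the operations ``create a singleton'', ``unite two classes'' and ``find the class of an element''. It may reject, but it never gives a wrong answer. For each sequence of $m$ operations it has a non-rejecting run of cost $O(m)$.
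\end{lemma}
\begin{proof}
For each new element the machine guesses a number not used before, called its position. The positions of each class will form an interval, and the record of the class holds the endpoints. To unite two classes, the machine checks that their intervals are adjacent, marks their records as obsolete and creates a new record. To find the class of an element, it guesses a current record and checks that the position lies in its interval. Each operation takes a bounded number of steps.

The unions in a given sequence of operations form a binary forest whose leaves are the elements. If the positions enumerate the leaves from left to right, then all the checks can be passed.
\qed
\end{proof}

\section{Power of Hypergraph Lambek Grammars}
\begin{theorem}\label{th_main}
For a language $\Lan$ the following are equivalent:
\begin{enumerate}
\item $\Lan$ is generated by an HLG;
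\item $\Lan$ is generated by a product-free HLG of order at most 2;
\item $\Lan$ is isolated-node bounded and belongs to $\NLIN$.
\end{enumerate}
\end{theorem}
The implication $2\Rightarrow 1$ is trivial. We prove $1\Rightarrow 3$ in Section \ref{sec_upper} and $3\Rightarrow 2$ in Sections \ref{sec_rewriting} and \ref{sec_types}.

\subsection{Conversion of HLGs into machines}\label{sec_upper}
Fix an HLG. Its language is IB by Lemma \ref{lem_counter}. So, if it generates a graph $H$ with $n$ edges, then the sequent $f(H)\to S$ has size $O(n)$, and its derivation has $O(n)$ steps. Only subtypes of the types of the grammar occur in it, and these form a fixed finite set. Writing out all the sequents could take quadratic time. Instead, we perform each step in place by a bounded number of operations.

The machine guesses a derivation starting from the axioms. It stores the sequents that have been derived but not yet used as premises, by means of two partitions as in Lemma \ref{lem_partition}.
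\begin{itemize}
\item A node is a class of \emph{names} in the first partition. Its record holds its degree, that is, the number of attached edges.
\item An edge is a record holding a label and names of the attachment nodes.
\item The second partition groups names and edges by sequents, with a dummy element for each sequent. The record of a class holds the succedent and names of the external nodes.
\end{itemize}
Deleted items are flagged, and the present nodes, edges and sequents are counted. A bounded number of operations now suffices to create or delete an item, to fuse two nodes (adding their degrees), to compare two nodes, or to check that an item belongs to a given sequent. The steps of a derivation are performed as follows.

\emph{Axiom.} Create a new handle.

\emph{Rules $(\div\to)$ and $(\to\times)$.} Guess the introduced type and distinct stored sequents with the required succedents. For $(\div\to)$ guess also an $N$-labeled edge $e$ of the first premise and delete it. Create the nodes of $D$ together with the edge labeled by $\div(N/D)$, or the nodes of $M$. Perform the fusions prescribed by the rule, unite the premises into one sequent, and set its succedent and external nodes.

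\emph{Rule $(\times\to)$.} Guess $\times(M)$, a stored sequent $G\to A$ and an embedding of $M$ in $G$. Here an embedding is injective on nodes and edges and preserves labels and attachments. Check that each nonexternal node of $M$ goes to a nonexternal node of the same degree. Such embeddings correspond exactly to representations $G=G'[M/e]$. Delete the embedded edges and the images of the nonexternal nodes, and create $e$.

\emph{Rule $(\to\div)$.} Guess $\div(N/D)$, a stored sequent $G\to N$ and an embedding in $G$ of the graph $D$ without the edge $d_0$. Check that it takes $ext_D$ to $ext_G$ and preserves the degrees of the nodes outside $att(d_0)$. Such embeddings correspond exactly to representations $G=D[F/d_0]$. Delete the embedded edges and the images of the nodes outside $att(d_0)$. Make the image of $att(d_0)$ external, and change the succedent.

At the end the machine checks that exactly one sequent $G\to S$ is stored and that the input $H$ has an edge. It guesses bijections from the nodes and edges of $H$ to those of $G$; injectivity is checked by marking and surjectivity by the counters. It accepts if the bijections preserve attachments and external nodes and the labels are related by $\triangleright$.

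All stored sequents are derivable, and every derivation can be followed in this way. Hence the machine accepts exactly the generated graphs, with cost $O(n)$. This proves $1\Rightarrow 3$.

\subsection{Conversion of machines into rewriting systems}\label{sec_rewriting}
A \emph{rewriting rule} is a pair $(L,R)$ of graphs of the same type. It transforms $K\glue L$ into $K\glue R$ for any $K$; we write $K\glue L\Rightarrow K\glue R$. The nonexternal nodes of $L$ are thereby deleted. The following observation will be crucial: \emph{a rule can delete a node only if all edges attached to this node are matched by $L$.}

We describe rules by schemes $[\Gamma]\ \Delta\rw\Delta'$, where $\Gamma,\Delta,\Delta'$ are lists of edges written as $p(u_1,\dots,u_k)$. The left-hand side has the edges $\Gamma,\Delta$, and the right-hand side has the edges $\Gamma,\Delta'$. A node declared \emph{new} is a nonexternal node of $R$, and a node declared \emph{deleted} is a nonexternal node of $L$. All the other nodes are external nodes of both sides, and a scheme stands for the finitely many rules obtained by identifying some of these external nodes.

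If nodes repeat in $p(u_1,\dots,u_k)$, then this expression denotes an edge attached to the distinct nodes in the order of their first occurrences. Its label is a variant of $p$ that records which arguments are equal. With these standard conventions we may reason as though attachment nodes could repeat.

Let $\Lan\in\NLIN$ be an IB language of type $t$ over $\Sigma$, and let $\epsilon$ be a new symbol of arity $t$. We first turn a machine for $\Lan$ into a \emph{drawing program}. It has no input and uses new instructions $\mathtt{bind}\ x$, $\mathtt{draw}_a\ x_1\dots x_k$ (for $a\in\Sigma\cup\{\epsilon\}$ of arity $k$) and $\mathtt{halt}$, which do not change the memory. The program works as follows.
\begin{enumerate}
\item It guesses a sequence of numbers and checks that it is a code of a graph $H_0$ of type $t$.
\item It runs the machine for $\Lan$ on this code and continues only if that machine accepts.
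\item It executes $\mathtt{bind}$ once for each node of $H_0$, then $\mathtt{draw}_\epsilon$ on $ext_{H_0}$, then $\mathtt{draw}_{lab(e)}$ on $att(e)$ once for each edge $e$, and then $\mathtt{halt}$.
\end{enumerate}
In every run that reaches $\mathtt{halt}$ we have $H_0\in\Lan$. Since $\Lan$ is IB, each $H_0\in\Lan$ arises in such a run of cost $O(|E_{H_0}|)$. By Lemma \ref{lem_basic} we may assume that all the old instructions are basic. We also assume that the variables within one instruction are distinct.

For a graph $H$ of type $t$ let $H^\circ$ be the closed graph obtained from $H$ by adding a node $h_0$ and the edges
$$
\hat\epsilon(ext_H,h_0),\qquad \lb{hub}(h_0),\qquad \lb{open}(h_0),\qquad \lb{begin}.
$$
We define a finite system $\Rul$ that runs the program inside $H^\circ$, draws $H_0$ on the nodes of $H$, and cancels the two graphs against each other.

\paragraph{Reading.} For each $a\in\Sigma$ there is a single rule, with no nodes identified:
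$$
(\mathrm{read}_a)\qquad [\lb{open}(h)]\ a(\vec v)\rw\hat a(\vec v,h).
$$

\paragraph{Creating memory.} Numbers are represented by a chain of nodes, as in pointer machines \cite{Schoenhage}. Below $x(u)$ is included for every variable $x$, and $A(u,u)$, $A(v,o)$ are included for every array $A$.
$$
\begin{array}{l@{\qquad}l}
\lb{begin}\rw\lb{top}(u),\lb{zero}(u),\lb{num}(u),x(u),A(u,u) & u\mbox{ new}\\
{[\lb{zero}(o)]}\ \lb{top}(u)\rw\lb{top}(v),\lb{next}(u,v),\lb{num}(v),A(v,o) & v\mbox{ new}\\
\lb{top}(u)\rw q_1
\end{array}
$$

\paragraph{Running the program.} The instruction in line $i$ gives the following rules; $\mathtt{reject}$ gives none.
$$
\begin{array}{l@{\quad}l}
x:=0 & [\lb{zero}(o)]\ q_i,x(u)\rw q_{i+1},x(o)\\
x:=y & [y(v)]\ q_i,x(u)\rw q_{i+1},x(v)\\
x:=y+1 & [y(v),\lb{next}(v,w)]\ q_i,x(u)\rw q_{i+1},x(w)\\
x:=A[y] & [y(v),A(v,w)]\ q_i,x(u)\rw q_{i+1},x(w)\\
A[x]:=y & [x(u),y(v)]\ q_i,A(u,w)\rw q_{i+1},A(u,v)\\
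\mathtt{guess}\ x & [\lb{num}(w)]\ q_i,x(u)\rw q_{i+1},x(w)\\
\mathtt{if}\ x=y\ \mathtt{goto}\ j & [x(u),y(u)]\ q_i\rw q_j\\
 & [x(u),y(v)]\ q_i\rw q_{i+1}\quad(u,v\mbox{ not identified})\\
\mathtt{bind}\ x & [\lb{hub}(h),x(u)]\ q_i\rw q_{i+1},\lb{at}(u,v),\lb{mark}(v,h)\\
\mathtt{draw}_a\ x_1\dots x_k & [\lb{hub}(h),(x_j(u_j),\lb{at}(u_j,v_j))_{j\le k}]\ q_i\rw q_{i+1},\check a(\vec v,h)\\
\mathtt{halt} & q_i\rw\lb{end}
\end{array}
$$
Note that in the rule for $\mathtt{bind}$ the node $v$ is an arbitrary existing node.

\paragraph{Erasing.} In (E1) the label $p$ is $\lb{zero}$, $\lb{next}$, $\lb{at}$, a variable or an array. In (E4) $a\in\Sigma\cup\{\epsilon\}$.
$$
\begin{array}{l@{\qquad}l@{\qquad}l}
\mathrm{(E1)} & [\lb{end}]\ p(\vec u)\rw\varnothing\\
\mathrm{(E2)} & [\lb{end}]\ \lb{num}(u)\rw\varnothing & u\mbox{ deleted}\\
\mathrm{(E3)} & [\lb{end}]\ \lb{mark}(v,h)\rw\varnothing & v\mbox{ deleted}\\
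\mathrm{(E4)} & [\lb{end}]\ \hat a(\vec v,h),\check a(\vec v,h)\rw\varnothing\\
\mathrm{(stop)} & \lb{end},\lb{hub}(h),\lb{open}(h)\rw\lb{done} & h\mbox{ deleted}\\
\mathrm{(fin)} & \lb{done}\rw s
\end{array}
$$

\begin{lemma}\label{lem_correct}
Let $H$ be a graph of type $t$ over $\Sigma$. Let $H^\circ\Rightarrow^\ast G$ in $\Rul$, where $G$ contains $\lb{done}$ and has no labels from $\Sigma$. Then $H$ is obtained from some $H_0\in\Lan$ by adding zero or more isolated nonexternal nodes, and these nodes remain in $G$. In particular, $H^\circ\Rightarrow^\ast\hd(s)$ implies $H\in\Lan$.
\end{lemma}
\begin{proof}
Each graph in the derivation has exactly one edge labeled by $\lb{begin}$, $\lb{top}$, some $q_i$, $\lb{end}$ or $\lb{done}$. So, apart from reading steps, the derivation first creates a chain of number nodes and then applies instruction rules. The edges $x(u)$ and $A(u,v)$ always describe one value for each variable and for each array cell within the chain, and each instruction rule performs one step of the program. Since $\lb{end}$ appears, the program reaches $\mathtt{halt}$, having drawn some $H_0\in\Lan$. Let $g(i)$ be the node $v$ chosen by $\mathtt{bind}$ for the node $i$ of $H_0$.

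All edges with labels $\lb{mark}$, $\hat a$, $\check a$ are attached to $h_0$. Since (stop) deletes $h_0$, they have all been removed before it. A mark is removed only by (E3), after all marks have been placed, and only if it is the sole edge at the marked node. Likewise, a $\lb{num}$-edge disappears only if it is the sole edge at its node. Hence no node is marked twice, and no number node is marked. The node $h_0$ is not marked either, because it survives until (stop). Thus $g$ is an injection from $V_{H_0}$ to $V_H$.

All edges of $H$ have been read, and the edges $\hat a$, $\check a$ have been removed in matching pairs by (E4). Therefore $g$ extends to a bijection between $E_{H_0}$ and $E_H$ that preserves labels and attachments. The case $a=\epsilon$ gives $g(ext_{H_0})=ext_H$. The nodes of $H$ outside the image of $g$ are thus isolated and nonexternal, and no rule deletes them.

Finally, no rule other than (fin) applies after (stop). So a derivation of $\hd(s)$ passes through $\hd(\lb{done})$, which has no nodes.
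\qed
\end{proof}

The next lemma spreads the reading steps evenly over a derivation. In spirit it follows the passage from linear time to real time due to Book and Greibach \cite{BG}.

\begin{lemma}\label{lem_blocks}
There is a constant $C$ such that for each $H\in\Lan$ with $n$ edges there is a derivation $H^\circ\Rightarrow^\ast\hd(\lb{done})\Rightarrow\hd(s)$ consisting of $n$ \emph{blocks}. Each block is one reading step followed by at most $C$ other steps.
\end{lemma}
\begin{proof}
Let $E_H=\{e_1,\dots,e_n\}$. Consider the following derivation. Read all the edges. Create a sufficiently long chain of $O(n)$ number nodes and run the program with $H_0=H$, binding each number to the corresponding node. Apply (E1) and (E2) as long as possible, cancel $\hat\epsilon$ with $\check\epsilon$, and delete the isolated nodes of $H$. Then, for $i=1,\dots,n$, perform \emph{stage $i$}: cancel the two copies of $e_i$, and delete the nodes that are attached to $e_i$ but to no $e_j$ with $j>i$. Stage $n$ ends with (stop) and (fin).

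Choose $C$ so that there are at most $Cn$ non-reading steps and each stage has at most $C$ steps. Cut the sequence of non-reading steps into $n$ consecutive, possibly empty parts: start from its end, and take $C$ steps for each part while steps remain. Stages $i,\dots,n$ have at most $C(n-i+1)$ steps in total, so they lie within parts $i,\dots,n$.

Now postpone the reading of $e_i$ to the beginning of part $i$. No step before stage $i$ uses the result of this reading, removes $\lb{open}(h_0)$ or deletes a node of $e_i$. Hence we again obtain a derivation.
\qed
\end{proof}

\subsection{Conversion of rewriting systems into HLGs}\label{sec_types}
Encoding rewriting rules by types is an idea of \cite{DPO}, where products are used. We use double negation instead, extending a trick applied to one particular grammar in \cite[Section 8.3]{HLC}.

Regard all labels of $\Rul$ outside $\Sigma$ as primitive types. For a graph $Q$ labeled by types put $\neg Q=\div(s/\,\hd(\$)\glue Q)$. Let $\rho=(L,R)$ be a rewriting rule such that $L$ has no $s$-edge and at most one edge labeled from $\Sigma$, while $R$ has no labels from $\Sigma$. Let $L^{\$}$ be $L$ with its $\Sigma$-edge relabeled by $\$$; if there is no such edge, add a $\$$-edge of arity 0. In both cases call this edge $d_0$. For a finite multiset $\beta$ of types of arity 0 put
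$$
T(\rho,\beta)=\div\big(s\,/\,L^{\$}\glue\hd(\neg(R+\beta))\big),\qquad
S(\beta)=\div\big(s\,/\,\hd(\$)^\circ+\beta\big),
$$
where $\$$ has arity $t$ in $S(\beta)$. We write $T(\rho)$ for $T(\rho,\emptyset)$. The type $T(\rho)$ has order 2, and $S(\emptyset)$ has order 1.

\begin{lemma}\label{lem_step}
If $K\glue(R+\beta)\to s$ is derivable, then so is $K\glue L^{\$}[d_0:=T(\rho,\beta)]\to s$. If $G^\circ+\beta\to s$ is derivable, then so is $G\to S(\beta)$.
\end{lemma}
\begin{proof}
By $(\to\div)$ we obtain $K\to\neg(R+\beta)$. Apply $(\div\to)$ with the first premise $\hd(s)\to s$, with this sequent, and with axioms for the primitive edges of $L$. The second statement is an instance of $(\to\div)$.
\qed
\end{proof}

Let $W$ be a set of closed graphs containing $\hd(s)$. It defines a language model in which $\sem{s}=W$ and $\sem{p}=\{\hd(p)\}$ for primitive $p\ne s$. We call $\rho=(L,R)$ \emph{sound for $W$} if $K\glue R\in W$ implies $K\glue L\in W$ for all $K$.

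\begin{lemma}\label{lem_model}
Suppose that $\varnothing\in\sem{B}$ for all $B\in\beta$.
\begin{enumerate}
\item Let $\rho$ be sound for $W$. Then $\sem{T(\rho,\beta)}$ contains $\hd(a)$ if $L$ has an edge labeled by $a\in\Sigma$, and it contains $\varnothing$ if $L$ has no $\Sigma$-edge.
\item Let $\langle\Sigma,S(\beta),\triangleright\rangle$ be a grammar such that $a\triangleright T$ implies $\hd(a)\in\sem{T}$. Then $H^\circ\in W$ for each graph $H$ it generates.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $K\in\sem{\neg(R+\beta)}$. Substituting handles for the edges of $R$ and $\varnothing$ for the edges of $\beta$, we get $K\glue R\in W$. Hence $K\glue L\in W$. But these graphs $K\glue L$ are all the graphs obtained from the denominator of $T(\rho,\beta)$ by substituting $\hd(a)$, respectively $\varnothing$, for $d_0$ and members of the corresponding languages for the other edges.

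2. By Lemma \ref{lem_sound}, $H\in\sem{S(\beta)}$. Substitute $H$, handles and $\varnothing$ in the denominator of $S(\beta)$.
\qed
\end{proof}

\begin{proof}[of Theorem \ref{th_main}, $3\Rightarrow 2$]
We merge each block $G\Rightarrow^\ast G'$ from Lemma \ref{lem_blocks} into a single rule. Let $L$ consist of the nodes and edges of $G$ that are matched in some step of the block. Let $R$ consist of the nodes and edges of $G'$ that are matched or created in the block. The external nodes of both graphs are the nodes of $L$ that are not deleted.

An unmatched edge cannot be attached to a deleted node. Hence $G=K\glue L$ and $G'=K\glue R$, where $K$ consists of the surviving nodes and the unmatched edges of $G$. The steps of the block take place inside $L$ and delete none of its external nodes, so
\begin{equation}\label{eq_derived}
K'\glue L\Rightarrow^\ast K'\glue R\quad\mbox{for every }K'\mbox{ of the same type as }L.
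\end{equation}
The graph $L$ has exactly one $\Sigma$-edge and no $s$-edge, and $R$ has no $\Sigma$-edges. Blocks have bounded length. So the set $\mathcal{Q}$ of rules obtained in this way, over all $H\in\Lan$ and all blocks, is finite.

Consider the grammar $\langle\Sigma,S(\emptyset),\triangleright\rangle$ where $a\triangleright T(\rho)$ for each $\rho\in\mathcal{Q}$ whose $\Sigma$-edge is labeled by $a$. It is product-free and has order at most 2.

Let $H\in\Lan$. Relabel each edge of $H$ by $T(\rho)$, where $\rho$ comes from the block that reads this edge, and use the same relabeling in all intermediate graphs. Start with the axiom $\hd(s)\to s$ and apply Lemma \ref{lem_step} to blocks $n,\dots,1$. We obtain $f(H)^\circ\to s$ and then $f(H)\to S(\emptyset)$.

Conversely, let $W=\{G\mid G\Rightarrow^\ast\hd(s)\mbox{ in }\Rul\}$. By (\ref{eq_derived}) all rules of $\mathcal{Q}$ are sound for $W$. If the grammar generates $H$, then $H^\circ\in W$ by Lemma \ref{lem_model}, and $H\in\Lan$ by Lemma \ref{lem_correct}.
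\qed
\end{proof}

\subsection{Consequences}
The first corollary answers questions from \cite[Sections 8.5 and 12]{HLC}. Since each IB hyperedge replacement language is generated by an HLG \cite[Section 8.2]{HLC}, it contains the theorem on finite intersections. Its counterpart on intersections for first-order grammars was proved in \cite{FirstOrder}.

\begin{corollary}\label{cor_closure}
Languages of a given type generated by HLGs, or by product-free HLGs, are closed under intersection and union. They include the languages of complete graphs, of rectangular grids and of Hamiltonian graphs.
\end{corollary}
\begin{proof}
For an intersection, run both machines; for a union, guess which one to run. To recognize a complete graph or a grid, guess its dimensions, write down its code, and guess an isomorphism with the input. For a Hamiltonian graph, guess a cycle. These graphs have no isolated nodes.
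\qed
\end{proof}

\begin{proposition}\label{prop_order}
In Theorem \ref{th_main}, order 2 cannot be replaced by order 1.
\end{proposition}
\begin{proof}
Call a graph $k$-colorable if its nodes can be colored in $k$ colors so that no color repeats within any $att(e)$ or within $ext$. Replacement preserves this property, since one can permute the colors in the inserted graph.

Take a product-free grammar of order at most 1. Let $k$ bound the arities of its subtypes and the numbers of nodes in their denominators. A derivation of a sequent $G\to p$ over these subtypes, with primitive $p$, uses only $(\div\to)$, because all premises again have primitive succedents. By induction, $G$ is $k$-colorable. The rule $(\to\div)$ is reversible, that is, its premise is derivable whenever its conclusion is \cite[Section 6.2]{HLC}. So if $f(H)\to S$ is derivable, then $f(H)$ is a subgraph of such a graph $G$. Hence the grammar generates no complete graph with more than $k$ nodes, and it remains to use Corollary \ref{cor_closure}.
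\qed
\end{proof}

A nonempty string is identified with its string graph: a directed path that spells it and whose two ends are external. Let $\mathcal{S}$ be the class of string languages generated by HLGs. Below $\NTIME$ refers to multitape Turing machines, and the empty word is disregarded.

\begin{corollary}\label{cor_strings}
$\NTIME(n)\subsetneq\NTIME(n\log n)\subseteq\mathcal{S}\subseteq\NTIME(n^3)\subsetneq\mathrm{NP}$.
\end{corollary}
Given Theorem \ref{th_main}, this follows from known simulations; see Appendix \ref{app_strings}.

\section{Grammars with Unique Type Assignment}
A grammar has \emph{unique type assignment} if each $a\in\Sigma$ is related to exactly one type $T_a$. Denote by $|H|_a$ the number of $a$-labeled edges of $H$. For such a grammar Lemma \ref{lem_counter} gives
\begin{equation}\label{eq_affine}
|V_H|=type(S)+\nu(S)-\sum_{a\in\Sigma}\nu(T_a)\,|H|_a
\end{equation}
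for all generated graphs $H$. Complete graphs satisfy no relation of this kind, so Safiullin's theorem fails for graphs. It turns out that this is the only obstacle.

\begin{theorem}\label{th_rigid}
A language $\Lan$ is generated by an HLG with unique type assignment if and only if $\Lan\in\NLIN$ and there are integers $c_0$ and $c_a$ $(a\in\Sigma)$ such that $|V_H|=c_0+\sum_a c_a|H|_a$ for all $H\in\Lan$. The grammar can be chosen product-free and of order at most 4.
\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{th_main} and (\ref{eq_affine}). For sufficiency, note that $\Lan$ is IB, and take $\Rul$ and $C$ from Section \ref{sec_rewriting}. Each edge will supply a fixed stock of rules. The difficulty is that the whole stock has to be spent, whichever rules the computation needs. We therefore add rules that dispose of the remainder.

\textbf{Construction.} Let $\Rul_0$ be $\Rul$ without the reading rules, (stop) and (fin). Let $P$ be the set of labels occurring in $\Rul_0$, with variants counted as separate labels. It does not contain $\lb{open}$, $\lb{done}$, $s$ or symbols of $\Sigma$. Let $k$ be the largest arity in $P$. For $p\in P$ and for an extra symbol $\bullet$, which stands for nodes, introduce \emph{auxiliary} rules, with no nodes identified:
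$$
\begin{array}{l@{\qquad}l}
p^+:\ [\lb{done}]\ \varnothing\rw p(\vec v), & \bullet^+:\ [\lb{done}]\ \varnothing\rw\varnothing,\ v\mbox{ new},\\
p^-:\ [\lb{done}]\ p(\vec v)\rw\varnothing, & \bullet^-:\ [\lb{done}]\ \varnothing\rw\varnothing,\ v\mbox{ deleted}.
\end{array}
$$
Put $P_\bullet=P\cup\{\bullet\}$ and $|G|_\bullet=|V_G|$. For $p\in P_\bullet$ and a rule $\rho=(L,R)$ let $\delta_p(\rho)=|R|_p-|L|_p$, and extend $\delta_p$ additively to multisets of rules. The rule $p^\pm$ contributes $\pm1$ to $\delta_p$ and nothing to the other coordinates. So we can choose finite multisets of rules as follows.
\begin{itemize}
\item For $a\in\Sigma$, the stock $\gamma_a$ consists of $C$ copies of each rule of $\Rul_0$ and of auxiliary rules. For each $p\in P_\bullet$ it has at least $k+C\sum_{(L,R)\in\Rul_0}|L|_p$ copies of $p^+$. Moreover, $\delta_p(\gamma_a)=-\delta_p(\mathrm{read}_a)$ for $p\in P$, and $\delta_\bullet(\gamma_a)=-c_a$.
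\item The stock $\gamma_0$ consists of (stop), (fin) and auxiliary rules. It satisfies $\delta_p(\gamma_0)=-|\hd(\$)^\circ|_p$ for $p\in P$, and $\delta_\bullet(\gamma_0)=-c_0-1$.
\end{itemize}
Let $\beta_a$ and $\beta_0$ be obtained from $\gamma_a$ and $\gamma_0$ by replacing each rule $\rho$ with $T(\rho)$. The grammar has the distinguished type $S(\beta_0)$ and assigns $T_a=T(\mathrm{read}_a,\beta_a)$ to $a$. These types are product-free and have order at most 4.

\textbf{Each $H\in\Lan$ is generated.} Call a derivation $H^\circ\Rightarrow^\ast\hd(s)$ \emph{exact} if it obeys the following discipline: we start with the stock $\gamma_0$; each step $\mathrm{read}_a$ adds $\gamma_a$ to the stock; each other step takes its rule out of the stock; and at the end the stock is empty. Represent a rule $\rho$ in the stock by an edge $T(\rho)$, and an unread $a$-edge by $T_a$. Then Lemma \ref{lem_step}, applied from the last step to the first, turns an exact derivation into a derivation of $f(H)\to S(\beta_0)$.

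We construct an exact derivation. By the choice of the stocks and the formula for $|V_H|$, for all $p\in P_\bullet$ we have
\begin{equation}\label{eq_balance}
|H^\circ|_p+\delta_p(\gamma_0)+\sum_{a\in\Sigma}|H|_a\big(\delta_p(\mathrm{read}_a)+\delta_p(\gamma_a)\big)=0.
\end{equation}
First follow Lemma \ref{lem_blocks} up to $\hd(\lb{done})$. The reading step of each block supplies the rules of $\Rul_0$ needed in this block. Then continue as follows.
\begin{enumerate}
\item Apply all copies of $\bullet^+$.
\item For each remaining copy of a rule $(L,R)\in\Rul_0$, build a separate copy of $L$ on isolated nodes by means of the rules $p^+$, and apply $(L,R)$ to it. There are enough nodes and rules $p^+$ for this, and at least $k$ nodes stay unused.
\item Apply all remaining copies of $p^+$, $p\in P$, on these $k$ nodes.
\end{enumerate}
Now the stock contains only (fin) and rules $p^-$. By (\ref{eq_balance}), for each $p\in P_\bullet$ the number of copies of $p^-$ equals $|G|_p$, where $G$ is the current graph. So we can erase all edges with labels from $P$, then delete all nodes, and apply (fin). This empties the stock.

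\textbf{Each generated graph $H$ belongs to $\Lan$.} Let $W$ be the set of graphs from which $\hd(s)$ can be derived by $\Rul$ and the auxiliary rules. All these rules are sound for $W$. Apply Lemma \ref{lem_model} first to the types $T(\rho)$, then to the types $T_a$, and then to the grammar. We obtain $H^\circ\in W$.

Consider a derivation of $\hd(s)$ from $H^\circ$. Auxiliary rules require $\lb{done}$, so up to and including the first application of (stop) only $\Rul$ is used. This application removes the only $\lb{open}$-edge, and no rule can restore it. Hence no $\Sigma$-edge can be removed later, so none is present at this moment. By Lemma \ref{lem_correct}, $H$ is obtained from some $H_0\in\Lan$ by adding isolated nodes. Both $H$ and $H_0$ are generated by the grammar, so (\ref{eq_affine}) gives $|V_H|=|V_{H_0}|$. Thus $H=H_0$.
\qed
\end{proof}

String graphs satisfy $|V_H|=1+|E_H|$, which gives the following.
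\begin{corollary}
Each string language generated by an HLG, and in particular each language from $\NTIME(n\log n)$, is generated by a product-free HLG with unique type assignment.
\end{corollary}

\section{Grammars with Conjunction and Disjunction}
The calculus HMALC \cite[Section 11.1]{HLC} has additional types $A_1\wedge A_2$ and $A_1\vee A_2$, for $A_1,A_2$ of equal arity, and the rules
$$
\infer[(\wedge_i\to)]{H[e:=A_1\wedge A_2]\to B}{H[e:=A_i]\to B}
\qquad
\infer[(\to\wedge)]{H\to A_1\wedge A_2}{H\to A_1 & H\to A_2}
$$
$$
\infer[(\vee\to)]{H[e:=A_1\vee A_2]\to B}{H[e:=A_1]\to B & H[e:=A_2]\to B}
\qquad
\infer[(\to\vee_i)]{H\to A_1\vee A_2}{H\to A_i}
$$
Each premise of these rules is smaller than the conclusion. Lemma \ref{lem_sound} extends to them immediately if $\wedge$ and $\vee$ are interpreted as intersection and union. Hence Lemmas \ref{lem_step} and \ref{lem_model} hold for HMALC as well.

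We extend machines by the instruction $\mathtt{fork}\ j$. It splits a run into two branches, which continue with the next line and with line $j$. A run is now a tree. It is accepting if it is finite and all its branches accept, and its cost is the largest cost of a branch. Let $\ALIN$ be defined like $\NLIN$ for such machines. The subscript recalls that a universal choice is binary, while an existential choice guesses a whole number. Lemma \ref{lem_basic} and its proof are not affected by forks.

\begin{theorem}\label{th_malc}
A language is generated by an HMALC-grammar if and only if it is isolated-node bounded and belongs to $\ALIN$. The grammar can be chosen with unique type assignment.
\end{theorem}
\begin{proof}
\textbf{From grammars to machines.} Each derivable sequent $H\to A$ satisfies $int(H)\le\sum_{e}\|lab(e)\|+\|A\|$. This follows by induction: the only rules that add nonexternal nodes are $(\div\to)$ and $(\to\times)$, and these nodes are counted in the size of the introduced type. So the language is IB, and for a generated graph $H$ the size of $f(H)\to S$ is $O(|E_H|)$.

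The machine guesses $f$ and searches for a derivation from bottom to top, forking over the premises of each rule. It stores one sequent $G\to A$ with the degrees of its nodes and the numbers of its nodes and edges. Axioms, $(\times\to)$, $(\to\div)$ and the additive rules take a bounded number of steps.

For $(\div\to)$ the machine guesses an edge labeled by $\div(N/D)$, called principal, and an injective placement of the nodes of $D$ in $G$ that takes $att(d_0)$ to the attachment nodes of this edge. For $(\to\times)$ it guesses an injective placement of the nodes of $M$ that takes $ext_M$ to $ext_G$. The \emph{ports} of a premise are the images of $att(d_i)$ or $att(m_i)$; for the first premise of $(\div\to)$ they are the images of $ext_D$. An application of the rule amounts to distributing the unplaced nodes and the nonprincipal edges among the premises so that:
\begin{enumerate}
\item each edge is attached only to ports and nodes of its own premise;
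\item for $(\div\to)$, each external node of $G$ is a port or a node of the first premise.
\end{enumerate}
If there are no premises, the machine checks by the counters that nothing remains to be distributed. Otherwise it lists the shares of all premises but one, and the last premise gets the rest. Condition 2, and condition 1 for the listed edges, are checked directly. Condition 1 for the unlisted edges is checked by comparing degrees: each listed node, and each placed node that is not a port of the unlisted premise, must have only listed or principal edges.

To pass to a listed premise, the machine copies it into fresh memory and ignores the older records. To pass to the unlisted premise, it deletes the items that do not belong to it. For the first premise of $(\div\to)$ it also creates the $N$-labeled edge. All this takes $O(1+\sigma)$ steps, where $\sigma$ is the total size of the listed premises.

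Suppose that the machine always leaves a largest premise unlisted. Whichever premise a branch follows, the other premises have total size at least $\sigma$. So the size of the stored sequent drops by at least $1+\sigma$ (Section \ref{sec_sizes}). Hence every branch has cost $O(|E_H|)$.

\textbf{From machines to grammars.} Let $\Lan\in\ALIN$ be IB. Construct the drawing program and $\Rul$ as in Section \ref{sec_rewriting}. A line $i$ with the instruction $\mathtt{fork}\ j$ gives no rewriting rule. Instead, it allows a \emph{branching step} from $K+\{q_i\}$ to the two graphs $K+\{q_{i+1}\}$ and $K+\{q_j\}$. Let $W$ be the set of roots of finite trees of rewriting and branching steps in which every leaf is $\hd(s)$.

Suppose $H^\circ\in W$. The code of $H_0$ is guessed before the first fork, and every branch reaches $\mathtt{halt}$. So the tree contains an accepting run on this code, and $H_0\in\Lan$. The proof of Lemma \ref{lem_correct}, applied to any one branch, gives $H=H_0$. Conversely, let $H\in\Lan$. Read all edges, create enough memory for an accepting run of linear cost, follow this run, and erase everything on each branch. We obtain a tree with at most $C|E_H|$ non-reading steps on each branch, for a constant $C$.

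For each line $i$ with $\mathtt{fork}\ j$ put
$$
F_i=\div\big(s\,/\,\varnothing+\{\$,\ q_i,\ \neg\hd(q_{i+1})\wedge\neg\hd(q_j)\}\big).
$$
Then $\varnothing\in\sem{F_i}$ in the model given by $W$. Besides, the sequent $K+\{q_i,F_i\}\to s$ follows from $K+\{q_{i+1}\}\to s$ and $K+\{q_j\}\to s$ by $(\to\div)$, $(\to\wedge)$ and $(\div\to)$.

Let $U$ be the conjunction of $\times(\varnothing)$, of all $F_i$, and of $T(\rho)$ for all non-reading rules $\rho\in\Rul$. Let $\beta$ consist of $C$ copies of $U$. Take the grammar with the distinguished type $S(\emptyset)$ and with $a\triangleright T(\mathrm{read}_a,\beta)$. Since $\varnothing\in\sem{U}$, Lemma \ref{lem_model} shows that each generated graph $H$ satisfies $H^\circ\in W$, so $H\in\Lan$.

For $H\in\Lan$, follow the tree above, building a derivation from bottom to top with Lemma \ref{lem_step}. The reading steps produce $C|E_H|$ copies of $U$. Each further step turns one copy into the required type $T(\rho)$ or $F_i$ by $(\wedge_i\to)$ and spends it. At a leaf the remaining copies are turned into $\times(\varnothing)$ and removed by $(\times\to)$, which leaves the axiom $\hd(s)\to s$.
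\qed
\end{proof}

\begin{example}
Consider true quantified Boolean formulas in prenex conjunctive normal form with consecutively numbered variables. This language is in $\ALIN$: guess the existential variables, fork on the universal ones, and check the clauses. Hence a fixed HMALC-grammar generates a PSPACE-complete string language.
\end{example}

\section{Conclusion}
The description of generated languages asked for in \cite{HLC} is as follows.
\begin{enumerate}
\item Grammars over $\HL$ and over $\HL(\div)$ generate exactly the IB languages from $\NLIN$. The hierarchy of product-free grammars by order collapses at order 2 and not earlier.
\item With unique type assignment they generate exactly those languages from $\NLIN$ in which the number of nodes is an integer affine function of the numbers of edges with each label.
\item Grammars over HMALC generate exactly the IB languages from $\ALIN$.
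\end{enumerate}
We leave two questions open.
\begin{enumerate}
\item Does Theorem \ref{th_main} hold for the variant of $\HL$ from \cite{Expressive}? When external nodes may repeat, an inference can split a node, and the argument of Section \ref{sec_upper} does not apply.
\item Can the order 4 in Theorem \ref{th_rigid} be lowered?
\end{enumerate}

\appendix
\section{Proofs}
\subsection{Lemma \ref{lem_basic}}\label{app_basic}
\begin{proof}
In the preprocessing the machine guesses $B\ge2$. For all $u,v<B$ and $i=uB+v$ it sets
$$
ok[i]=1,\qquad hi[i]=u,\qquad lo[i]=v,\qquad sum[i]=u+v.
$$
Two nested loops do this in $O(B^2)$ basic steps. After that, given $u,v<B$, the machine obtains $\langle u,v\rangle=uB+v$ in a bounded number of steps: it guesses $i$ and checks that $ok[i]=1$, $hi[i]=u$ and $lo[i]=v$.

To add $y$ and $z$, it checks that $ok[y]=ok[z]=1$ and computes
\begin{gather*}
r_0=sum[\langle lo[y],lo[z]\rangle],\qquad r_1=sum[\langle hi[y],hi[z]\rangle],\\
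r_2=sum[\langle r_1,hi[r_0]\rangle],\qquad x=\langle r_2,lo[r_0]\rangle.
\end{gather*}
It rejects if a check fails. Otherwise $x=y+z$, and all the checks can be passed whenever $y+z<B^2$.

To compare $y$ with $z$, the machine guesses $d$ and verifies either $y+d=z$ or $z+d+1=y$. This also gives truncated subtraction. For a run of cost $m$ it suffices to take $B=\lceil\sqrt{2m+2}\,\rceil$.
\qed
\end{proof}

\subsection{Corollary \ref{cor_strings}}\label{app_strings}
\begin{proof}
A machine can check in linear time that its input is a string graph and extract the string. So, by Theorem \ref{th_main}, $\mathcal{S}$ consists of the string languages accepted by machines with cost $O(n)$ when each letter occupies one cell. The memory of such a run takes $O(n\log n)$ bits. A Turing machine can simulate each step by scanning it, which gives $\mathcal{S}\subseteq\NTIME(n^3)$.

For $\NTIME(n\log n)\subseteq\mathcal{S}$ we use the block simulation of \cite{HPV}; see \cite{Grandjean90} for nondeterministic machines. Assume that the Turing machine idles once it accepts. Divide its tapes into blocks of $b=\lceil\varepsilon\log (n+1)\rceil$ cells and store each block as one number. A \emph{situation} consists of a state and, for each tape, of three consecutive blocks and a head position within them.

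There are $2^{O(b)}$ situations and $2^{O(b)}$ sequences of $b$ nondeterministic choices. So, for a small constant $\varepsilon>0$, one can list in time $O(n)$ all pairs of situations such that the first has its heads in the middle blocks and leads to the second in $b$ steps. Each component of the list is kept in its own array. Now $b$ steps of the Turing machine are simulated in a bounded number of steps: guess an entry of the list, compare its first situation with the current one, and write down the second. Packing the input into blocks and performing $O(n)$ such rounds has cost $O(n)$.

Both strict inclusions follow from the nondeterministic time hierarchy theorem \cite{SFM}: if $t_2$ is time-constructible and $t_1(n+1)=o(t_2(n))$, then $\NTIME(t_2)\not\subseteq\NTIME(t_1)$.
\qed
\end{proof}

\end{document}
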